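\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def \ra {\rightarrow}
\def \mbz {\mathbb Z}
\def \mbq {\mathbb Q}
\def \mbc {\mathbb C}
\def \mbp {\mathbb P}
\def \mco {\mathcal O}
\def \mcP {\mathcal P}
\def \mcM {\mathcal M}
\def \mcT {\mathcal T}
\def \Pic {{\rm Pic}}

\begin{document}
\title[Calabi--Yau neighborhoods of pre-shrinkable surfaces]
{Calabi--Yau neighborhoods of pre-shrinkable surfaces with triple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric classification of five-dimensional superconformal field theories assumes that pre-shrinkable normal crossing surfaces, taken up to deformation, lie in Calabi--Yau threefolds. We prove this in every rank for projective surfaces whose components and double curves are rational, provided that each double curve carries at most two triple points and the components through triple points have positive volume. It suffices to change the gluing maps. The reglued surface is then a fiber of a crepant resolution of a canonical singularity.
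\end{abstract}
\maketitle

\section{Introduction}

A local Calabi--Yau threefold is a smooth threefold with trivial canonical bundle, considered near a compact subvariety. The basic example is the total space of the canonical bundle of a del Pezzo surface. When the surface is reducible, this total space is singular, and it is no longer clear that a Calabi--Yau neighborhood exists.

P.\ Jefferson, S.\ Katz, H.-C.\ Kim and C.\ Vafa proposed to classify five-dimensional superconformal field theories by listing the normal crossing surfaces that satisfy certain numerical conditions (\cite{JKKV}). These surfaces are now called pre-shrinkable, and the number of components is called the rank. Surfaces that differ by a deformation are not distinguished in this classification. S.\ Katz and S.\ Nam pointed out that it takes the existence of an ambient Calabi--Yau threefold for granted, and they named this the embeddability question (\cite{KN}). Using orbifolds and toric geometry, S.\ Nam constructed the threefold for 62 of the 64 surfaces of rank two listed in \cite{JKKV}, and posed the problem for arbitrary rank (\cite[Problem 1.5]{Nam}). The same gap is noted by Y.-N.\ Wang in recent work on ranks two and three (\cite{Wa}). Many local Calabi--Yau threefolds of higher rank have been built from generalized toric polygons (see \cite{ABBGS}), but that construction does not start from a prescribed compact surface.

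From rank three on, the surface may have triple points. The double curves can then form cycles, and the gluing maps affect the normal bundles along those cycles. In this note we let the construction of the threefold choose the gluing maps. We attach the components one at a time, in order of decreasing weight, and thicken the components already present before the next one is attached. Each new component meets the previous ones in a curve that is usually non-reduced. The main point is that this curve is rigid, so the new component fits without being changed.

Our main result is Corollary \ref{main}. It applies in particular to a projective pre-shrinkable surface with rational components and double curves such that
\begin{itemize}
\item each double curve contains at most two triple points, and
\item each component through a triple point has positive volume.
\end{itemize}
It says that the same components can be glued along the same curves into a surface that is a fiber of a crepant resolution of a canonical threefold singularity. In this case there is no restriction on the rank or on the weights. We do not obtain the result for every pre-shrinkable surface, and we list the remaining cases at the end.

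The sections are arranged as follows.

Section \ref{sec2} contains the definitions, our hypotheses and the results that we quote. An example shows why the gluing has to be changed.

In Section \ref{sec3}, we fix the order in which components are attached and thickened.

Section \ref{sec4} proves the rigidity of the attaching curves.

In Section \ref{sec5}, we construct a formal neighborhood, and in Section \ref{sec6} we contract and algebraize it.

Section \ref{sec7} gives some classes of surfaces that satisfy our hypotheses.

\section{Pre-shrinkable surfaces and regluing} \label{sec2}

We work over $\mbc$. Let $S=S_1\cup \cdots \cup S_r$ be a connected simple normal crossing surface with projective components. Let $C_{ij}=S_i\cap S_j$, and let $D_i=\sum_{k\neq i}C_{ik}$, a divisor on $S_i$. A \emph{double curve} is a connected component $C$ of some $C_{ij}$. We write $C^2_{S_i}$ for its self-intersection on $S_i$ and $\tau(C)$ for the number of triple points on it. For a formal sum $Z=\sum m_kS_k$, let
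$$Z|_i = m_iK_{S_i}+\sum_{k\neq i}m_kC_{ik}.$$
If $S$ lies in a Calabi--Yau threefold, this is the restriction of $Z$ to $S_i$.

\begin{definition}[\cite{JKKV, KN}]
The surface $S$ is \emph{pre-shrinkable} if the following hold.
\begin{enumerate}
\item $C^2_{S_i}+C^2_{S_j}=2g(C)-2$ for every double curve $C\subset C_{ij}$.
\item There is $J=\sum a_iS_i$, with positive integers $a_i$, such that every $P_i:=-J|_i$ is nef and $P_i^2>0$ for at least one $i$.
\end{enumerate}
It is \emph{shrinkable} if, in addition, it is a divisor in a smooth threefold with trivial canonical bundle.
\end{definition}

We fix $J$. We call $a_i$ the weight and $P_i^2$ the volume of $S_i$, and we say that $S_i$ is \emph{big} if its volume is positive. A curve on $S_i$ is \emph{null} if $P_i$ has degree zero on it. For a double curve $C\subset C_{ij}$, adjunction gives $K_{S_i}\cdot C=C^2_{S_j}$. Hence
\begin{equation}\label{degree}
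P_i\cdot C=P_j\cdot C=-a_jC^2_{S_i}-a_iC^2_{S_j}-\sum_{p}a_{k(p)},
\end{equation}
where $p$ runs over the triple points on $C$ and $S_{k(p)}$ is the third component through $p$.

A \emph{regluing} of $S$ is obtained by composing the gluing map along each double curve with an automorphism of that curve which fixes its triple points. If the double curves are rational, these automorphism groups are connected. A regluing is then a locally trivial deformation of $S$. It has the same pairs $(S_i,D_i)$, and it is pre-shrinkable with the same $J$.

\begin{example}\label{cubic}
Let $S_0$ be a smooth cubic surface and let $\Lambda=\ell_1+\ell_2+\ell_3$ be a triangle of lines on it. For $j\in\{1,2,3\}$, let $S_j$ be the blow-up of $\mbp^2$ at two points, with exceptional curves $e_j,e'_j$. Glue the third $(-1)$-curve of $S_j$ to $\ell_j$, and glue $e_j$ to $e'_{j+1}$ cyclically, so that the vertices of $\Lambda$ become triple points. For $J=3S_0+2(S_1+S_2+S_3)$ we find $P_i=-K_{S_i}$ for all $i$. So $S$ is pre-shrinkable.

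If $S$ is shrinkable, then the normal bundle of $\Lambda$ in $S_1\cup S_2\cup S_3$ is $\omega_{S_0}|_\Lambda$. Now reglue $e_1$ by an automorphism with derivative $\lambda$ at the triple point. This multiplies that normal bundle by $\lambda^{\pm1}\in \Pic^0(\Lambda)=\mbc^*$. So at most one value of $\lambda$ can give a shrinkable surface.
\end{example}

Until the end of Section \ref{sec6}, $S$ is a pre-shrinkable surface that satisfies the following.

\begin{condition}\label{cond}$\,$
\begin{enumerate}
\item All components and double curves are rational. There are ample divisors $H_i$ on $S_i$ with $H_i\cdot C=H_j\cdot C$ for every double curve $C\subset C_{ij}$.
\item Every component that contains a triple point is big.
\item For each $i$, at most one of the double curves $C\subset C_{ik}$ with $a_k\ge a_i$ has $\tau(C)\ge3$. For that curve, $a_k<2a_i$.
\end{enumerate}
\end{condition}

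The divisors $H_i$ exist if $S$ is projective, and (3) is vacuous if $\tau(C)\le2$ for all $C$. The surface in Example \ref{cubic} satisfies Condition \ref{cond}.

We use the vanishing theorems of Kawamata--Viehweg and of Bogomolov (see \cite[\S5, \S6]{EV}) in the following form.

\begin{theorem}\label{tools}
Let $T$ be a smooth projective surface, $D$ a reduced simple normal crossing divisor and $M$ a divisor on $T$.
\begin{enumerate}
\item Suppose that $M$ is numerically the sum of a nef and big $\mbq$-divisor and a divisor supported on $D$ with coefficients in $[0,1)$. Then $H^q(T,K_T+M)=0$ for $q>0$.
\item If $M$ is big, then $H^0(T,\Omega^1_T(\log D)\otimes\mco_T(-M))=0$.
\end{enumerate}
\end{theorem}

For a nef line bundle $L$ on a projective scheme, let $\mathbb E(L)$ be the union of the positive-dimensional subvarieties on which $L$ is not big.

\begin{theorem}[C.\ Birkar, \cite{Bi}]\label{birkar}
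There is a closed subscheme with support $\mathbb E(L)$ such that $L$ is semiample if and only if its restriction to this subscheme is semiample.
\end{theorem}

Recall also that on a projective curve $A$ with $H^1(A,\mco_A)=0$, reduced or not, a line bundle is determined by its degrees on the irreducible components.

\section{Ordering the components} \label{sec3}

This section does not use (3) of Condition \ref{cond}.

\begin{lemma}\label{order}
The components can be numbered so that the big ones come first and, for each $S_i$ that is not big, $P_i+\epsilon\sum_{k<i}C_{ik}$ is nef and big for small $\epsilon>0$.
\end{lemma}
\begin{proof}
If $S_i$ is not big, it has no triple points. Its double curves are therefore disjoint, and by the Hodge index theorem at most one of them has positive self-intersection. Call a double curve $C$ on such an $S_i$ \emph{good for} $S_i$ if $P_i\cdot C>0$ or $C^2_{S_i}>0$.

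List the big components first. Then add the others one by one, each time choosing a component $S_i$ that meets a listed one. We show by induction that every double curve $C$ joining $S_i$ to a listed component $S_j$ is good for $S_i$.

Suppose that $C$ is not good. Then $C$ is null. Since $C^2_{S_i}+C^2_{S_j}=-2$, formula (\ref{degree}) gives $C^2_{S_j}>0$. The Hodge index theorem now gives $P_j\equiv0$. Thus $S_j$ is not big, and it is joined to an earlier component by a curve that is good for $S_j$. That curve has positive self-intersection on $S_j$, so it is $C$. This is absurd, because $S_i$ is not yet listed.

So $\sum_{k<i}C_{ik}$ is a non-empty disjoint union of good curves. Adding a small multiple of it to $P_i$ gives a nef divisor with positive square.
\end{proof}

Fix such a numbering. Consider the pairs $(t,i)$ with $t>0$ and $ta_i\in\mbz$. Order them by increasing $t$ and, for equal $t$, by decreasing $i$. Let $Z_0=0$. If $(t,i)$ is the $\nu$-th pair, let
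$$Z_\nu=Z_{\nu-1}+S_i,\qquad M_\nu=-Z_\nu|_i .$$
Then $-Z_{\nu-1}|_i=K_{S_i}+M_\nu$. The last pair with a given $t$ yields $Z_\nu=\lfloor tJ\rfloor$, and replacing $t$ by $t+1$ adds $J$ to $Z_\nu$. By the choice of the order,
\begin{equation}\label{M}
M_\nu=tP_i+\sum_{k\ne i}\theta_kC_{ik},\qquad
\theta_k\in\begin{cases}(0,1]& \text{if } k<i,\\ [0,1)& \text{if } k>i.\end{cases}
\end{equation}

\begin{lemma}\label{big}
Every $M_\nu$ is big. Suppose that $S_i$ first appears at step $\nu$, so that $ta_i=1$, and write
$$\Gamma=Z_{\nu-1}|_i=\sum_{k\neq i} m_kC_{ik}.$$
Then $m_k\le a_k/a_i$, and $H^1(A,\mco_A)=0$ for every divisor $0<A\le\Gamma$.
\end{lemma}
\begin{proof}
Bigness follows from (\ref{M}) and Lemma \ref{order}. Also $m_k\le ta_k=a_k/a_i$. The divisor $-(K_{S_i}+A)=M_\nu+(\Gamma-A)$ is big, so $H^2(S_i,-A)=0$ by duality. Since $H^1(S_i,\mco_{S_i})=0$, we get $H^1(A,\mco_A)=0$.
\end{proof}

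\section{Rigidity of the attaching curves} \label{sec4}

We record the components, including those not yet attached, by line bundles with sections. This is the Deligne--Faltings form of a logarithmic structure, and Lemma \ref{local} is a case of logarithmic deformation theory (compare \cite{Ka, KaNa}). We use the analytic topology.

A \emph{marked space} is a complex space $V$ with finitely many line bundles $L_k$ and sections $s_k\in H^0(V,L_k)$. An isomorphism of marked spaces includes isomorphisms of the line bundles that match the sections. We call $V$ \emph{monomial} of dimension $d$ if near each point there are an embedding in $\mbc^{d+1}$ and trivializations of the $L_k$ with two properties:
\begin{itemize}
\item the sections $s_k$ that vanish at the point are distinct coordinates $x_k$;
\item $V$ is defined by a monomial in these $x_k$.
\end{itemize}

Let $T$ be an irreducible component of a monomial space $V$, locally given by $s_i=0$. Let $B\subset T$ be the divisor where the other sections vanish. A \emph{thickening of $V$ along $T$} is a monomial space $V^+\supset V$, inducing the given marking on $V$, in which the exponent along $T$ is raised by one. The ideal $I$ of $V$ in $V^+$ has square zero and is a line bundle on $T$.

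\begin{lemma}\label{local}
Thickenings along $T$ exist locally, and any two are locally isomorphic by an isomorphism that is the identity on the marked space $V$. The automorphisms of a thickening that are the identity on $V$ form an abelian sheaf $\Theta$, and there is an exact sequence
$$0\ra I\ra\Theta\ra T_T(-\log B)\otimes I\ra0.$$
\end{lemma}
\begin{proof}
Local existence is clear. Take coordinates and trivializations for $V$ as in the definition, and let $V^+$ be any thickening. Lift the trivializations to $V^+$, use the sections $s_k$ as lifts of the $x_k$, and lift the remaining coordinates arbitrarily. The remaining coordinates restrict to coordinates on the common zero set of the $x_k$. Hence the lifted functions identify $V^+$ with the standard monomial hypersurface. This proves local uniqueness.

An automorphism over $V$ multiplies $L_k$ and $x_k$ by $1+h_k$ and adds $g_l$ to each remaining coordinate $y_l$. Here $h_k,g_l\in I$ are arbitrary, and the action on the other line bundles is determined by their sections. Send this automorphism to
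$$\sum_{k\neq i}h_kx_k\frac{\partial}{\partial x_k}+\sum_l g_l\frac{\partial}{\partial y_l}.$$
This map is onto $T_T(-\log B)\otimes I$, and its kernel is parametrized by $h_i\in I$.
\end{proof}

\begin{definition}
Let $Z=\sum m_kS_k$ with all $m_k\ge0$. A \emph{model} of $Z$ is a compact monomial surface $(V,L_1,\dots,L_r,s_1,\dots,s_r)$, locally defined by $\prod s_k^{m_k}$, together with a line bundle $H$, such that:
\begin{enumerate}
\item $V_{\rm red}$ is obtained from $\bigcup_{m_k>0}S_k$ by regluing with automorphisms that fix all triple points of $S$.
\item On each component $S_i\subset V$, we have $s_i=0$, $L_i\simeq\omega_{S_i}$ and $H\equiv H_i$. For $k\ne i$, the divisor of $s_k$ on $S_i$ is $C_{ik}$.
\end{enumerate}
\end{definition}

The bundle $H$ is ample, so a model is a projective scheme.

Suppose that $S_i$ first appears at step $\nu$, and let $V$ be a model of $Z_{\nu-1}$. We have two monomial curves, both marked by the indices $k\ne i$. One is $\Gamma\subset S_i$ from Lemma \ref{big}, with the bundles $\mco(C_{ik})$ and their canonical sections. The other is $\Gamma'=\{s_i=0\}\subset V$. Their components correspond to the same double curves of $S$. We compare them one curve at a time, as in H.\ Laufer's work on taut singularities (\cite{La}).

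\begin{proposition}\label{rigid}
There is an isomorphism of marked spaces $\Gamma\ra\Gamma'$ that takes each double curve and each triple point to its counterpart. On double curves without triple points, it can be chosen to induce the gluing map of $S$.
\end{proposition}
\begin{proof}
For $0\le A\le\Gamma$, let $A'\subset\Gamma'$ be the subscheme with the same multiplicities. We construct an isomorphism $A\ra A'$ by induction on $A$. Let $A>0$.

\medskip
\emph{Claim.} We can write $A=A_1+C$, where $C$ is a double curve and $A_1\ge0$, so that either $C$ is disjoint from $A_1$, or $\tau(C)\le2$ and $A_1\cdot C\le1$.

\medskip
\emph{Proof of Claim.} By Lemma \ref{big},
$$(K_{S_i}+A)\cdot A=-2\chi(\mco_A)\le-2 .$$
For each component $C$ of $A$ we have $(K_{S_i}+A)\cdot C=(A-C)\cdot C-2$. By Lemma \ref{big} and (3) of Condition \ref{cond}, $A$ has at most one component $C_0$ with $\tau(C_0)\ge3$, and $C_0$ has multiplicity one. If $C_0$ is disjoint from $A-C_0$, take $C=C_0$. Otherwise $C_0$ is absent or contributes at least $-1$ to $(K_{S_i}+A)\cdot A$. Then another component $C$ has $(K_{S_i}+A)\cdot C<0$, and it has the required properties.

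\medskip
Let $C\subset C_{ij}$, and let $C'\subset S_j$ be the corresponding component of $\Gamma'$. By induction we have an isomorphism $A_1\ra A'_1$.

Suppose first that $C$ is not a component of $A_1$. Let $\phi:C\ra C'$ be an isomorphism that matches the triple points, for instance the gluing map of $S$. For $k\neq i,j$, the sections $s_k$ on $C$ and $C'$ have corresponding divisors. So $\phi$ lifts uniquely to the pair $(L_k,s_k)$. The section $s_j$ vanishes on both curves, and $L_j$ has the same degree $C^2_{S_i}=K_{S_j}\cdot C'$ on both. So $\phi$ lifts to $L_j$, uniquely up to a scalar. If $C$ is disjoint from $A_1$, we are done.

Otherwise $C\cap A_1$ is one reduced point $p$, and the two isomorphisms must be made to agree on the fibers $L_k|_p$. This is automatic when $s_k(p)\neq0$. For $k=k(p)$, the differential of $s_k$ identifies $L_k|_p$ with the tangent line of $C$, and the lift of $\phi$ acts by $d\phi_p$. Since $\tau(C)\le2$, we can give $d\phi_p$ any non-zero value. For $k=j$ we use the free scalar. The two isomorphisms now glue.

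Suppose next that $C$ is a component of $A_1$. Then $A$ and $A'$ are thickenings of $A_1\simeq A'_1$ along $C$. By Lemma \ref{local}, the local isomorphisms between them form a torsor under $\Theta$. This sheaf is an extension of line bundles on $C\simeq\mbp^1$ of degrees $-A_1\cdot C$ and $2-\tau(C)-A_1\cdot C$. Both degrees are at least $-1$. Hence $H^1(C,\Theta)=0$, and there is a global isomorphism.

Finally, a curve without triple points is disjoint from $A_1$ when it first appears. There we take $\phi$ to be the gluing map of $S$, and later steps do not change it.
\end{proof}

\section{Producing formal neighborhoods} \label{sec5}

\begin{theorem}\label{formal}
There are models $V_\nu$ of $Z_\nu$ with $V_1\subset V_2\subset\cdots$, compatibly with the markings and with $H$. For large $\nu$, the reduction of $V_\nu$ is a fixed regluing $S'$ of $S$. If $S$ has no triple points, one can take $S'=S$.
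\end{theorem}
\begin{proof}
Start with $V_0=\emptyset$. Suppose that $V=V_{\nu-1}$ has been constructed, and let $Z_\nu=Z_{\nu-1}+S_i$.

Assume first that $S_i$ already occurs in $Z_{\nu-1}$. We need a thickening of $V$ along $S_i$. Its ideal would be $I=\mco_{S_i}(K_{S_i}+M_\nu)$. By Lemma \ref{local}, the obstruction to gluing local thickenings lies in $H^2(S_i,\Theta)$. The groups
$$H^2(S_i,I)\quad\text{and}\quad H^2(S_i,T_{S_i}(-\log D_i)\otimes I)$$
are dual to $H^0(S_i,-M_\nu)$ and $H^0(S_i,\Omega^1_{S_i}(\log D_i)(-M_\nu))$. These vanish by Lemma \ref{big} and Theorem \ref{tools}. So $H^2(S_i,\Theta)=0$ and $V_\nu$ exists. The bundle $H$ extends because $H^2(S_i,I)=0$.

Now assume that $S_i$ is new. Identify $\Gamma\subset S_i$ with $\Gamma'\subset V$ by Proposition \ref{rigid}, and let
$$V_\nu=V\cup_\Gamma S_i,\qquad \mco_{V_\nu}=\mco_V\times_{\mco_\Gamma}\mco_{S_i}.$$
For $k\neq i$, the pair $(L_k,s_k)$ glues with $\mco_{S_i}(C_{ik})$ and its canonical section. On a component $C\subset C_{ij}$ of $\Gamma$, both $L_i$ and $\omega_{S_i}$ have degree $C^2_{S_j}$. Since $H^1(\Gamma,\mco_\Gamma)=0$, they are isomorphic on $\Gamma$. We glue them and extend $s_i$ by zero. In the same way we glue $H$ with $\mco_{S_i}(H_i)$.

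Near a point of $\Gamma$, write $V$ as $\{x^m=0\}\subset\mbc^3$, where the monomial $x^m$ does not involve $x_i$. Lift the trivializations and coordinates from $\Gamma$ to $S_i$, as in the proof of Lemma \ref{local}. This identifies $S_i$ with $\{x_i=0\}$. Since $(x^m)\cap(x_i)=(x_ix^m)$, it identifies $V_\nu$ with $\{x_ix^m=0\}$. So $V_\nu$ is a model of $Z_\nu$.
\end{proof}

\section{Contraction and algebraization} \label{sec6}

To obtain an actual threefold, we need functions on the $V_\nu$. The vanishing theorem that produces them may fail on a single component, because of null double curves. We therefore merge the consecutive steps that have the same $t$ and add big components. Each of the resulting steps is called a \emph{block}. A block passes from $Z$ to $Z+E$, where $E$ is reduced, and it is of one of two kinds:
\begin{itemize}
\item $E$ is a single component that is not big;
\item $E$ is the sum of all big components $S_i$ with $ta_i\in\mbz$, and $Z+E=\lfloor tJ\rfloor$.
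\end{itemize}
We regard $E$ as a subvariety of $S'$.

\begin{proposition}\label{vanish}
Let $(Z,E)$ be a block. Let $N$ be a line bundle on $E$ whose restriction to each $S_i\subset E$ is numerically $-Z|_i$. Then $H^q(E,N)=0$ for $q>0$.
\end{proposition}
\begin{proof}
For a block of the first kind, $N\equiv K_{S_i}+M_\nu$. By (\ref{M}), the divisor
$$M_\nu-t\Big(P_i+\epsilon\sum_{k<i}C_{ik}\Big)$$
has coefficients in $[0,1)$ for small $\epsilon>0$. So Lemma \ref{order} and Theorem \ref{tools} apply.

For a block of the second kind, let $\mcM=N\otimes\omega_E^{-1}$. Then
$$\mcM|_{S_i}\equiv tP_i+\sum_{k\neq i}\{ta_k\}C_{ik},$$
where $\{\ \}$ denotes the fractional part. By duality we must show that $H^0$ and $H^1$ of $\mcM^{-1}$ vanish on $E$. They vanish on each $S_i\subset E$ by Theorem \ref{tools}. Consider the exact sequence
$$0\ra\mcM^{-1}\ra\bigoplus_{i}\mcM^{-1}|_{S_i}\ra\bigoplus_C\mcM^{-1}|_C\ra\bigoplus_p\mcM^{-1}|_p\ra0,$$
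where $C$ and $p$ run over the double curves and the triple points of $E$. It gives $H^0(E,\mcM^{-1})=0$ and
$$H^1(E,\mcM^{-1})=\ker\Big(\bigoplus_CH^0(C,\mcM^{-1})\ra\bigoplus_p\mcM^{-1}|_p\Big).$$

Suppose that this kernel has a non-zero element, and let $\mcT$ be the set of curves on which it is non-zero. We have
$$\deg\mcM|_C=tP_i\cdot C+\sum_{p}\{ta_{k(p)}\},$$
where the sum is over the triple points of $S$ on $C$. All terms are non-negative. So for $C\in\mcT$, the curve $C$ is null, the section vanishes nowhere on $C$, and all $ta_{k(p)}$ are integers. By (2) of Condition \ref{cond}, each such $p$ is a triple point of $E$. Hence a second curve of $\mcT$ passes through it. In other words, the number $n_p$ of curves of $\mcT$ through a triple point $p$ of $S$ is never $1$.

On $S_i$, let
$$G_i=\sum_{j\neq i}\ \sum_{C\in\mcT,\ C\subset C_{ij}}a_jC .$$
Let $w_p$ be the product of the weights of the three components through $p$. Expanding, and then applying (\ref{degree}) to the null curves of $\mcT$, we get
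\begin{align*}
\sum_ia_iG_i^2&=\sum_{C\in\mcT}a_ia_j\big(a_jC^2_{S_i}+a_iC^2_{S_j}\big)+\sum_pn_p(n_p-1)w_p\\
&=\sum_pn_p(n_p-2)w_p\ \ge\ 0,
\end{align*}
where $S_i,S_j$ in the sum over $\mcT$ are the components containing $C$. But each non-zero $G_i$ is effective and orthogonal to $P_i$, and $P_i^2>0$. So $G_i^2<0$ by the Hodge index theorem. This is a contradiction.
\end{proof}

Let $\mcP=\bigotimes_kL_k^{-a_k}$, so that $\mcP|_{S_i}=\mco(P_i)$. Let $V\subset V^+$ be the models at the two ends of a block $(Z,E)$. For $n\ge0$, the pair $(Z+nJ,E)$ is again a block. Hence Proposition \ref{vanish} and induction give
\begin{equation}\label{lift}
H^0(V^+,\mcP^n)\ra H^0(V,\mcP^n)\ \text{ is onto},\qquad H^1(V^+,\mco_{V^+})=0 .
\end{equation}

\begin{proposition}\label{semiample}
The line bundle $\mcP$ is semiample on every $V_\nu$.
\end{proposition}
\begin{proof}
We use induction on the blocks. Assume that $\mcP$ is semiample on $V$. By (\ref{lift}), its stable base locus on $V^+$ is disjoint from $V$. On a null curve, a section of $\mcP^n$ vanishes either identically or nowhere. So the stable base locus also avoids every connected union of null curves that meets $V$.

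Consider a block of the first kind, $E=S_i$. We may assume that $S_i$ is new, so that $V^+=V\cup_\Gamma S_i$. If $P_i\equiv0$, then $\mcP|_{S_i}$ is trivial and there is nothing more to prove. Otherwise $-K_{S_i}\cdot P_i>0$, because $-K_{S_i}$ is big by Lemma \ref{order}. Riemann--Roch gives $h^0(P_i)\ge2$. As $P_i$ is nef and $P_i^2=0$, it is proportional to the fiber class of a fibration $S_i\ra\mbp^1$. The fibers that meet $\Gamma$ avoid the stable base locus, as we just saw. If a fiber misses $\Gamma$, then some section of $\mcP^n|_{S_i}$ pulled back from $\mbp^1$ vanishes on the scheme $\Gamma$ and nowhere on that fiber. This section extends by zero to $V^+$. So the stable base locus is empty.

Consider a block of the second kind. Outside $V$, the locus $\mathbb E(\mcP)$ consists of null curves. Its connected components that meet $V$ avoid the stable base locus. Let $F$ be the union of its other connected components. By Theorem \ref{birkar}, it is enough to show that $\mcP$ is trivial on every subscheme $F'\subset V^+$ supported on $F$. For this it suffices that $H^1(F',\mco_{F'})=0$. By (\ref{lift}), we only need $H^2(V^+,I_{F'})=0$.

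Filter $I_{F'}$ by the ideals of the models $V_\mu\subset V^+$. A graded piece is a subsheaf of some $\mco_{S_i}(K_{S_i}+M_\mu)$, and it equals that sheaf outside $F$. If $S_i$ misses $F$, its $H^2$ vanishes because $M_\mu$ is big. If $S_i$ meets $F$, then $S_i$ is big. In that case the $H^2$ of the graded piece is a quotient of $H^2(S_i,K_{S_i}+M_\mu-G)$, for some effective divisor $G$ supported on null curves. The latter group is dual to $H^0(S_i,G-M_\mu)$. It vanishes, because $P_i\cdot(G-M_\mu)<0$ by (\ref{M}).
\end{proof}

\begin{theorem}\label{algebraic}
There are a smooth quasi-projective threefold $X$ with $\omega_X\simeq\mco_X$, a projective birational morphism $f:X\ra Y$ to a normal affine threefold, and a point $y\in Y$ with $f^{-1}(y)_{\rm red}\simeq S'$.
\end{theorem}
\begin{proof}
Write $V(n)$ for the model of $nJ$ in Theorem \ref{formal}. By Proposition \ref{semiample}, some $\mcP^b$ is globally generated on $V(1)$. Three general sections generate it, since $V(1)$ has dimension two. By (\ref{lift}) they lift compatibly to all $V(n)$. Multiplying them by $\prod s_k^{ba_k}$, we get functions $u_1,u_2,u_3$ that generate the ideal of $V(b)$.

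Let $R=\mbc[[u_1,u_2,u_3]]$, with maximal ideal $\mathfrak m$. The schemes $V(nb)$ form a compatible system of projective schemes over the rings $R/\mathfrak m^n$, with compatible ample line bundles $H$. By Grothendieck's existence theorem (\cite[5.4.5]{EGA}), they are the truncations of a closed subscheme $\mathcal X\subset\mbp^e_R$. The completed local rings of $\mathcal X$ at its closed points are isomorphic to $\mbc[[x_1,x_2,x_3]]$. So $\mathcal X$ is regular and is locally defined by $e$ equations.

Let $R^h$ be the henselization of $\mbc[u_1,u_2,u_3]$ at the origin. Artin's approximation theorem (\cite[Theorem 1.12]{Ar}) says that, for a functor on $R^h$-algebras that commutes with filtered colimits, an element over $R$ agrees modulo any given power of $\mathfrak m$ with an element over $R^h$. We apply it to the functor of closed subschemes of $\mbp^e$ that are locally defined by $e$ equations. We obtain an affine \'etale neighborhood $(U,0)$ of the origin in $\mathbb A^3$, and such a subscheme $X\subset\mbp^e_U$, whose truncation modulo $\mathfrak m^2$ is $V(2b)$.

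At a closed point over $0$, the scheme $X$ has dimension at least three. Its tangent space is that of $V(2b)$, which has dimension three. So, after shrinking $U$ and discarding the components that miss the central fiber, $X$ is a smooth connected threefold. The central fiber $V(b)$ has no embedded points, so it is the divisor $bJ$ supported on $S'$. The normal bundle of $S_i$ can be read from $V(2b)$, and it is $\omega_{S_i}$. By adjunction, $\omega_X$ is trivial on each $S_i$.

The ideal $\mathfrak m\mco_X$ is invertible, so $X$ maps to the blow-up of $U$ at $0$. A big component of $S'$ maps onto the exceptional plane. The image of $X$ is irreducible and is not contained in this plane. Hence $X\ra U$ is dominant, and therefore generically finite. Let $f:X\ra Y$ be given by its Stein factorization. Then $f$ is birational, and the connected surface $S'$ is the support of a fiber.

It remains to trivialize $\omega_X$. Let $(0,E)$ be the first block. By Proposition \ref{vanish},
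$$h^0(E,\omega_X|_E)=\chi(\omega_X|_E)=\chi(\mco_E)=h^0(E,\mco_E)>0 .$$
By the same proposition, a non-zero section of $\omega_X|_E$ lifts through all later blocks, and so to the formal completion of $X$ along $S'$. On each $S_i$ the lift vanishes either identically or nowhere. Since $S'$ is connected, it vanishes nowhere on $S'$. By the theorem on formal functions, $\omega_X$ has an algebraic section with the same restriction to $S'$. After shrinking $U$ again, this section trivializes $\omega_X$.
\end{proof}

In Theorem \ref{algebraic}, $K_Y=f_*K_X$ is trivial and $K_X=f^*K_Y$. So $Y$ has Gorenstein canonical singularities and $f$ is crepant. Together with Theorem \ref{formal}, this gives our main result.

\begin{corollary}\label{main}
Let $S$ be a pre-shrinkable surface of any rank that satisfies Condition \ref{cond}. Then some regluing $S'$ of $S$ is shrinkable. Moreover, $S'$ is the reduced fiber of a projective crepant resolution of a Gorenstein canonical threefold singularity. If $S$ has no triple points, one can take $S'=S$.
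\end{corollary}

\section{Some classes of examples} \label{sec7}

For the surface of Example \ref{cubic}, Corollary \ref{main} shows that a suitable gluing exists. We record some general situations in which the hypotheses are easy to check.

\begin{corollary}\label{cases}
Let $S$ be a projective pre-shrinkable surface whose components and double curves are rational. Then $S$ has a shrinkable regluing in each of the following cases.
\begin{enumerate}
\item All components are big and $\tau(C)\le2$ for every double curve $C$.
\item The line bundle $\omega_S^{-1}$ is nef and big on every component.
\item All components are big, each $C_{ij}$ is connected or empty, and $r\le4$.
\item $S$ has no triple points. In this case $S$ itself is shrinkable.
\end{enumerate}
\end{corollary}
\begin{proof}
Cases (1) and (4) are immediate from Corollary \ref{main}. In case (2), take $J=\sum S_i$. Then (\ref{degree}) reads $P_i\cdot C=2-\tau(C)$, so we are in case (1).

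In case (3), suppose that three components have two points in common. Let $S_i$ be the one that appears last in the sequence $Z_\nu$. Its curve $\Gamma$ then contains two curves that meet twice. This contradicts Lemma \ref{big}. So three components have at most one common point, and $\tau(C)\le r-2\le2$.
\end{proof}

Case (4) includes every pre-shrinkable union of two rational surfaces along a smooth rational curve. The surfaces in case (2) are among those for which local Gromov--Witten invariants are defined in \cite{KN} without an ambient threefold.

Three kinds of pre-shrinkable surfaces are not covered by Corollary \ref{main}:
\begin{itemize}
\item those with irrational components or double curves, or without the divisors $H_i$;
\item those with a triple point on a component of volume zero;
\item those that violate (3) of Condition \ref{cond}.
\end{itemize}
In the last case the attaching curve $\Gamma$ need not be rigid, and one may have to deform the components as well as the gluing maps. We do not know whether every pre-shrinkable surface has a shrinkable deformation.

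\end{document}
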